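\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notn}[theorem]{Notation}
\DeclareMathOperator{\ex}{ex}

\title{Geometric Spanners That Need Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t(k)$ be the infimum of all $t$ such that every finite set of points in the plane has a $t$-spanner of chromatic number at most $k$. Since 2007 it has been known only that $t(k)-1$ lies between $\Omega(1/k^2)$ and $O(1/k)$. We show that $t(k)=1+k^{-1+o(1)}$, and that the same holds when the points must be colored on-line. Equivalently, $(1+\varepsilon)$-spanners need $\varepsilon^{-1+o(1)}$ colors in the worst case. Thus, up to a subpolynomial factor, the best way to bound the chromatic number of a spanner is to bound its degree.
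\end{abstract}

\section{Introduction}

A geometric graph on a finite set $P\subset\mathbb{R}^2$ joins some pairs of points of $P$ by segments, each weighted by its length. The graph is a $t$-\emph{spanner} of $P$ if every two points $p,q\in P$ are connected in it by a path of length at most $t|pq|$. The least such $t$ is its \emph{stretch factor}.

The complete graph has stretch factor 1. Much of the work on spanners asks how much stretch must be paid for a graph that is simpler in some respect, such as having few edges, small degree or no crossings (see~\cite{NS}). The parameter studied here is the chromatic number. It arises in wireless networks in which adjacent nodes may not transmit together, so that the color classes take turns.

Bose, Carmi, Couture, Maheshwari, Smid and Zeh~\cite{BCCMSZ} defined $t(k)$ as the infimum of all $t$ such that every finite set of points in the plane has a $k$-colorable $t$-spanner. They also defined an on-line version $t'(k)$, in which each point receives its final color when it arrives. They posed the determination of $t(k)$ and $t'(k)$ as their Problems~1 and~2, and solved both for $k\le 4$. In particular, $t(2)=3$, $t(3)=2$ and $t(4)=\sqrt2$. For $k>4$ they proved
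\begin{equation}\label{eq:old}
\frac{1}{\cos\frac{\pi}{k+1}}\le t(k)\le 1+2\sin\frac{\pi}{2(k-1)},
\qquad
\frac{1}{\cos\frac{\pi}{k}}\le t'(k)\le 1+2\sin\frac{\pi}{k}.
\end{equation}
The lower bounds are $1+\Theta(1/k^2)$ and the upper bounds are $1+\Theta(1/k)$. We know of no later improvement. Le and Solomon~\cite{LS} showed that a $(1+\varepsilon)$-spanner of $n$ points in the plane may need $\Omega(n/\varepsilon)$ edges, but many edges do not by themselves force many colors. The recent work of Fung and T\'oth~\cite{FT} concerns a different problem, in which the coloring is part of the input.

We determine the exponent of $k$ in both problems. More precisely, we prove that for every $k>4$,
\[
t'(k)\ \ge\ t(k)\ \ge\ 1+\frac{1}{k\cdot 2^{10\sqrt{\log k}+35}},
\]
where logarithms are in base 2. With~\eqref{eq:old}, this shows that $t(k)$ and $t'(k)$ are both $1+k^{-1+o(1)}$. The result is asymptotic. We do not find the exact value of $t(k)$ for any $k>4$, and a factor of $2^{O(\sqrt{\log k})}$ remains between the bounds on $t(k)-1$.

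Section~\ref{sec:upper} uses the rule that Carmi and Chaitman~\cite{CC} use to build plane spanners of degree 7. They divide the directions around each point into cones, and keep an edge when both endpoints \emph{agree} on it, that is, when its cone is still empty at both ends. Applied directly, the rule bounds the degree, and hence the number of colors, by the number of cones. For the lower bound, we place the points so that every distance scale has a cone of directions to itself. Each pair then finds its cone empty of nearby points at both ends, and can be bypassed only through a point far from both. A random shift of the points makes such bypasses too irregular to serve a large color class. The idea of giving each scale of a product construction its own direction goes back to the point sets without large angles of Szekeres~\cite{Sz} and of Erd\H{o}s and Szekeres~\cite{ES}.

\begin{notn}
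For distinct points $p,r,q$, let $\ex(p,r,q)=|pr|+|rq|-|pq|$. A pair $\{p,q\}\subseteq P$ is $\varepsilon$-\emph{forced} if $\ex(p,r,q)>\varepsilon|pq|$ for every $r\in P\setminus\{p,q\}$.
\end{notn}

\begin{notn}
Let $X(u)$ and $Y(u)$ be the coordinates of a point $u$. For $Y(u)\ne Y(v)$, let
$\sigma(u,v)=\frac{X(v)-X(u)}{Y(v)-Y(u)}$.
The $\sigma$-\emph{offset} of $u$ is $X(u)-\sigma Y(u)$. For $\sigma=\sigma(u,v)$, the horizontal distance from a point $w$ to the line $uv$ is the absolute difference of the $\sigma$-offsets of $w$ and $u$.
\end{notn}

\begin{notn}
For $R\ge1$, an $R$-\emph{skeleton} is a finite set $Z$ of diameter at most $R$ in which every two points $u,v$ satisfy $|Y(u)-Y(v)|\ge1$ and $0\le\sigma(u,v)\le2$.
\end{notn}

\begin{notn}
Fix a skeleton $Z$ and a number $0<\tau\le1$. A point $w\in Z$ \emph{blocks} a pair $\{u,v\}\subseteq Z$ if $Y(w)$ is strictly between $Y(u)$ and $Y(v)$, and the horizontal distance from $w$ to the line $uv$ is at most $\tau$. Let $\alpha_\tau(Z)$ be the largest size of a subset of $Z$ in which every pair is blocked by some point of $Z$.
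\end{notn}

Section~\ref{sec:upper} applies the agreement rule to obtain a $k$-colorable spanner. Section~\ref{sec:alg} describes the construction of the hard point set. In Section~\ref{sec:forced} we find edges that every $(1+\varepsilon)$-spanner of this set contains, and in Section~\ref{sec:chrom} we bound their chromatic number. Finally, Section~\ref{sec:det} gives a deterministic construction with a weaker exponent, in which all pairs are forced.

\section{Algorithm for $k$ colors}\label{sec:upper}

In this section we run the rule of~\cite{CC} on all pairs of points, rather than on the Delaunay edges. The resulting bound is of a known type (see~\cite{NS}). We include it because it is the construction that our lower bound shows to be nearly optimal.

When a point $p$ receives its first edge, we divide the plane into $k$ closed cones with apex $p$ and angle $2\pi/k$, so that this edge lies on the boundary between two of them. The point $p$ \emph{agrees} on $\{p,q\}$ if it has no edge yet, or if every cone of $p$ that contains $q$ contains no edge incident to $p$.

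\begin{algorithm}[htp]
\caption{Agree($P,k$)}\label{alg:agree}
\begin{algorithmic}[1]
\REQUIRE A finite set $P$ of points in the plane and an integer $k\ge7$
\ENSURE A $k$-colorable spanner $(P,E)$
\STATE $E\leftarrow\emptyset$
\FOR{each pair $\{p,q\}\subseteq P$, by nondecreasing length}
  \IF{both $p$ and $q$ agree on $\{p,q\}$}
    \STATE $E\leftarrow E\cup\{\{p,q\}\}$
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:upper}
The output of Algorithm~\ref{alg:agree} has maximum degree at most $k-1$, and is therefore $k$-colorable. Its stretch factor is at most $t=1/(1-2\sin\frac{\pi}{k})$.
\end{lemma}
\begin{proof}
The first edge at a point occupies two of its cones, and each later edge occupies a cone that was empty. This gives the degree bound.

We bound the stretch by induction on the rank of $|pq|$. If $\{p,q\}\notin E$, then one endpoint, say $p$, has an edge $\{p,r\}$ with $|pr|\le|pq|$ and $\angle(rpq)\le2\pi/k$. Let $r'$ be the point of the segment $pq$ with $|pr'|=|pr|$. Then
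\[
|rq|\le|rr'|+|r'q|\le|pq|-\left(1-2\sin\tfrac{\pi}{k}\right)|pr|<|pq|.
\]
By induction, $p$ and $q$ are connected by a path of length at most $|pr|+t|rq|\le t|pq|$.
\end{proof}

\section{Algorithm for the point set}\label{sec:alg}

In this section we describe a point set on which no spanner can use substantially fewer colors. The construction has two subroutines, Skeleton() and Arcs().

The first subroutine (Algorithm~\ref{alg:skel}) reads a string of $m$ digits in two different bases to obtain the two coordinates of a point. It then shifts each point horizontally by a small random amount. Because the bases differ, each digit position corresponds to a different direction.

The second subroutine (Algorithm~\ref{alg:arcs}) replaces each skeleton point by $M$ points on a short, almost horizontal circular arc. Almost horizontal directions are not used by any pair of skeleton points.

\begin{algorithm}[htp]
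\caption{Skeleton($m$)}\label{alg:skel}
\begin{algorithmic}[1]
\REQUIRE An integer $m\ge1$
\ENSURE A set $Z$ of $B^m$ points, where $B=4^m$
\STATE $B\leftarrow4^m$, \quad $U\leftarrow4B$, \quad $V\leftarrow16B$
\FOR{each index $a=(a_1,\dots,a_m)\in\{0,\dots,B-1\}^m$}
  \STATE Choose the \emph{shift} $\xi_a$ uniformly from $[0,1/4]$, independently of all other shifts
  \STATE $z_a\leftarrow\left(\xi_a+\sum_{j=1}^m a_jU^{j-1},\ \sum_{j=1}^m a_jV^{j-1}\right)$
\ENDFOR
\STATE $Z\leftarrow$ the set of all points $z_a$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[htp]
\caption{Arcs($Z,\tau,M$)}\label{alg:arcs}
\begin{algorithmic}[1]
\REQUIRE An $R$-skeleton $Z$, a number $0<\tau\le1$ and an integer $M\ge R/\tau$
\ENSURE A set $P$ of $M|Z|$ points
\STATE $\omega\leftarrow1/(10M)$
\FOR{each $u\in Z$}
  \STATE $A_u\leftarrow\{\,u+\tau(\sin i\omega,\ 1-\cos i\omega):\ 0\le i<M\,\}$
\ENDFOR
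\STATE $P\leftarrow\bigcup_{u\in Z}A_u$
\end{algorithmic}
\end{algorithm}

\section{Forced edges}\label{sec:forced}

In this section $Z$ is an arbitrary $R$-skeleton, $P$ is the output of Arcs($Z,\tau,M$), and
\[
\varepsilon=\frac{1}{2000M^2}.
\]
We show that each arc is a clique of forced pairs, and that two arcs are completely joined unless their skeleton points are blocked. We begin with three observations. Angles are in radians, and directions are measured from the positive $X$-axis.

\begin{observation}\label{obs:forced}
Every $\varepsilon$-forced pair is an edge of every $(1+\varepsilon)$-spanner of $P$.
\end{observation}
\begin{proof}
A path from $p$ to $q$ through a third point $r$ has length at least $|pq|+\ex(p,r,q)$.
\end{proof}

\begin{observation}\label{obs:ex}
Let $\varphi=\angle(rpq)$, let $h$ be the distance from $r$ to the segment $pq$, and let $D=\max\{|pr|,|qr|\}$. Then,
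\[
\ex(p,r,q)\ge|pr|(1-\cos\varphi)\qquad\text{and}\qquad\ex(p,r,q)\ge\frac{h^2}{2D}.
\]
\end{observation}
\begin{proof}
Projecting onto the line $pq$ gives $|rq|\ge|pq|-|pr|\cos\varphi$, which is the first inequality. If the point of the segment closest to $r$ is interior, then $h=|pr|\sin\varphi$, and the second inequality follows from $1-\cos\varphi\ge\frac12\sin^2\varphi$. Otherwise we may assume, by symmetry, that the closest point is $p$. Then $\varphi\ge\pi/2$, so $\ex(p,r,q)\ge|pr|=h\ge h^2/(2D)$.
\end{proof}

\begin{observation}\label{obs:dir}
The following hold.
\begin{enumerate}
\item[(i)] Each set $A_u$ contains $u$ and has diameter at most $\tau/10$. Two points of $A_u$ are at distance at least $0.99\tau\omega$, and the line through them has direction in $[0,0.1]$.
\item[(ii)] If $p\in A_u$, $q\in A_v$ and $Y(u)<Y(v)$, then $0.9\le|pq|\le1.1R$, and the vector $q-p$ has direction in $[0.36,1.68]$.
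\end{enumerate}
\end{observation}
\begin{proof}
The vector from the $i$th to the $i'$th point of an arc, for $i<i'$, has length $2\tau\sin\frac{(i'-i)\omega}{2}$ and direction $\frac{(i+i')\omega}{2}$. Since $M\omega=0.1$, this proves (i).

The arcs are translates of one another, so $q-p$ differs from $v-u$ by a vector of length at most $0.1$. The vector $v-u$ has length in $[1,R]$ and direction in $[\arctan\frac12,\frac\pi2]$. The two directions differ by at most $\arcsin0.1<0.101$, and $\arctan\frac12>0.463$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:same}
Every two points $p,q$ of the same arc $A_u$ form an $\varepsilon$-forced pair.
\end{lemma}
\begin{proof}
Let $r$ be a third point of $P$. If $r\notin A_u$, then $\ex(p,r,q)\ge|pr|-|pq|\ge0.8>\varepsilon|pq|$.

If $r\in A_u$, assume without loss of generality that $|pr|\ge|qr|$, so that $|pr|\ge|pq|/2$. The inscribed angle $\angle(rpq)$ subtends an arc of angular measure at least $\omega$, so it is at least $\omega/2$. By Observation~\ref{obs:ex},
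\[
\ex(p,r,q)\ge\frac{|pq|}{2}\left(1-\cos\frac\omega2\right)=|pq|\sin^2\frac\omega4\ge\frac{\omega^2}{17}|pq|=\frac{|pq|}{1700M^2}>\varepsilon|pq|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:diff}
Let $u,v\in Z$ be distinct points such that no point of $Z$ blocks $\{u,v\}$. Then, every $p\in A_u$ and $q\in A_v$ form an $\varepsilon$-forced pair.
\end{lemma}
\begin{proof}
Assume $Y(u)<Y(v)$, and let $r\in A_w$ be a third point of $P$. Since $\varepsilon|pq|\le1.1R/(2000M^2)$, it is enough to show that
\[
\ex(p,r,q)\ge\frac{R}{310M^2}.
\]
Recall that $\tau\ge R/M$ and $M\ge R\ge1$. There are three cases, according to the position of $w$.
\begin{itemize}
\item \textbf{Case 1:} $w=u$ or $w=v$.\\
Suppose $w=u$; the other case is symmetric. By Observation~\ref{obs:dir}, the line $pr$ has direction in $[0,0.1]$ and $q-p$ has direction in $[0.36,1.68]$. Hence $\angle(rpq)\ge0.26$. As $1-\cos0.26>0.033$, Observation~\ref{obs:ex} gives
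\[
\ex(p,r,q)\ge0.99\tau\omega\cdot0.033\ge\frac{\tau}{310M}\ge\frac{R}{310M^2}.
\]

\item \textbf{Case 2:} $Y(w)<Y(u)$ or $Y(w)>Y(v)$.\\
Suppose $Y(w)<Y(u)$; again the other case is symmetric. Both $p-r$ and $q-p$ have direction in $[0.36,1.68]$, so $\angle(rpq)\ge\pi-1.32>\pi/2$. Therefore, $\ex(p,r,q)\ge|pr|\ge0.9\ge R/(310M^2)$.

\item \textbf{Case 3:} $Y(u)<Y(w)<Y(v)$.\\
The horizontal distance from $w$ to the line $uv$ exceeds $\tau$. Since $0\le\sigma(u,v)\le2$, the Euclidean distance from $w$ to this line exceeds $\tau/\sqrt5$. The point $r$ is within $\tau/10$ of $w$, and every point of the segment $pq$ is within $\tau/10$ of the segment $uv$. Thus, the distance from $r$ to the segment $pq$ is at least $\tau/\sqrt5-\tau/5>\tau/5$. By Observation~\ref{obs:ex},
\[
\ex(p,r,q)\ge\frac{(\tau/5)^2}{2.2R}=\frac{\tau^2}{55R}\ge\frac{R}{55M^2}.\qedhere
\]
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:blowup}
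Every $(1+\varepsilon)$-spanner of $P$ has chromatic number at least $M|Z|/\alpha_\tau(Z)$.
\end{corollary}
\begin{proof}
By Observation~\ref{obs:forced}, a color class contains no forced pair. By Lemma~\ref{lem:same}, it contains at most one point of each arc. By Lemma~\ref{lem:diff}, the skeleton points of these arcs are pairwise blocked. Hence the class has at most $\alpha_\tau(Z)$ points.
\end{proof}

\section{Chromatic number}\label{sec:chrom}

In this section $Z$ is the output of Skeleton($m$). We show that $\alpha_\tau(Z)$ is small with positive probability. Put
\[
N=B^m=2^{2m^2},\qquad R=V^m,\qquad\tau=\frac1{16B},\qquad s=4m^2+1.
\]
We identify an index $a$ with the point $z_a$.

The \emph{level} of a pair $\{a,b\}$ of distinct indices is the largest $j$ with $a_j\ne b_j$. For $0\le j\le m$, a $j$-\emph{group} is a set of $B^j$ indices obtained by fixing the digits in positions $j+1,\dots,m$. For $j\ge1$, a $j$-group splits into $B$ \emph{children} according to the digit in position $j$, and each child is a $(j-1)$-group. Thus, a pair has level $j$ exactly when its indices lie in different children of one $j$-group.

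Until Lemma~\ref{lem:prob}, all statements hold for every choice of the shifts in $[0,1/4]$. The first one assigns a cone of directions to each level.

\begin{observation}\label{obs:level}
Let $\{a,b\}$ have level $j$, and let $d=b_j-a_j>0$. Then,
\[
\tfrac34\,dU^{j-1}\le X(b)-X(a)\le\tfrac54\,dU^{j-1},\qquad
\tfrac{15}{16}\,dV^{j-1}\le Y(b)-Y(a)\le\tfrac{17}{16}\,dV^{j-1},
\]
and therefore
\begin{equation}\label{eq:cone}
\tfrac{12}{17}\cdot4^{1-j}\le\sigma(a,b)\le\tfrac43\cdot4^{1-j}.
\end{equation}
\end{observation}
\begin{proof}
The digits in positions below $j$ and the two shifts contribute to $X(b)-X(a)$ at most
\[
(B-1)\frac{U^{j-1}-1}{U-1}+\frac14\le\frac{U^{j-1}}4
\]
in absolute value. Likewise, the lower digits contribute at most $V^{j-1}/16$ to $Y(b)-Y(a)$ in absolute value. Inequality~\eqref{eq:cone} follows, since $U/V=1/4$.
\end{proof}

In particular, the $Y$-coordinates are distinct integers, and every group is an interval in their order. They lie in $[0,V^m/16]$, and $0<\sigma(a,b)\le4/3$ for every pair. Hence $Z$ is an $R$-skeleton.

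The cones~\eqref{eq:cone} of different levels are disjoint. The next lemma is a quantitative form of this fact.

\begin{lemma}\label{lem:sep}
Let $0\le\sigma\le\frac43\cdot4^{1-j}$. Then, the $\sigma$-offsets of two distinct points of a $(j-1)$-group differ by more than $1/3$.
\end{lemma}
\begin{proof}
Let $c,c'$ be the two points, with $Y(c)<Y(c')$. Their level is less than $j$, so $\sigma(c,c')\ge\frac{48}{17}\cdot4^{1-j}$ by~\eqref{eq:cone}. Also, $X(c')-X(c)\ge3/4$. The difference of the offsets is
\[
\bigl(X(c')-X(c)\bigr)\left(1-\frac{\sigma}{\sigma(c,c')}\right)\ge\frac34\left(1-\frac{17}{36}\right)=\frac{19}{48}>\frac13.\qedhere
\]
\end{proof}

For the rest of the section, $A$ and $C$ denote two distinct children of a $j$-group. We first show that both endpoints agree on every pair, in the sense that neither has a blocking point in its own child.

\begin{lemma}\label{lem:agree}
If $c$ blocks $\{a,b\}$, where $a\in A$ and $b\in C$, then $c$ belongs to a child of the same $j$-group that lies strictly between $A$ and $C$.
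\end{lemma}
\begin{proof}
Groups are intervals in the $Y$-order, so $c$ lies in $A$, in $C$, or in a child between them. Apply Lemma~\ref{lem:sep} with $\sigma=\sigma(a,b)$. Every point of $A\setminus\{a\}$ and of $C\setminus\{b\}$ is at horizontal distance more than $1/3>\tau$ from the line $ab$.
\end{proof}

A blocking point is therefore far from both endpoints. This limits the number of pairs that it can serve.

\begin{lemma}\label{lem:once}
For every $a\in A$ and every $c\in Z$, there is at most one $b\in C$ such that $c$ blocks $\{a,b\}$. The same holds with the roles of $A$ and $C$ exchanged.
\end{lemma}
\begin{proof}
Suppose that $c$ blocks $\{a,b\}$. By Lemma~\ref{lem:agree}, the pair $\{a,c\}$ has level $j$. By Observation~\ref{obs:level},
\[
\frac{|Y(b)-Y(a)|}{|Y(c)-Y(a)|}\le\frac{17}{15}(B-1)<2B.
\]
Put $\eta=|\sigma(a,b)-\sigma(a,c)|$. The horizontal distance from $c$ to the line $ab$ is $\eta|Y(c)-Y(a)|\le\tau$. Hence the horizontal distance from $b$ to the line $ac$ is $\eta|Y(b)-Y(a)|\le2B\tau=1/8$. Two such points of $C$ would have $\sigma(a,c)$-offsets that differ by at most $1/4$, contradicting Lemma~\ref{lem:sep}. The argument does not depend on which of $A$ and $C$ is lower.
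\end{proof}

We now use the randomness. A \emph{pattern} consists of sets $A'\subseteq A$ and $C'\subseteq C$ of size $s$, where $A$ and $C$ are distinct children of some group, together with a blocking point for each of the $s^2$ pairs in $A'\times C'$. These $s^2$ blocking points are required to be distinct.

\begin{lemma}\label{lem:prob}
With probability at least $1-2^{-s}$, the set $Z$ contains no pattern.
\end{lemma}
\begin{proof}
Fix $A,C,A',C'$, and condition on the shifts of all indices in $A\cup C$.

\begin{claim}\label{cl:sum}
For $a\in A$ and $b\in C$, the sum over all $c$ of the conditional probability that $c$ blocks $\{a,b\}$ is at most $1/2$.
\end{claim}
\begin{proof}
The line $ab$ is now fixed. Put $\sigma=\sigma(a,b)$, and let $o$ be the $\sigma$-offset of $a$. By Lemma~\ref{lem:agree}, we need only consider the children strictly between $A$ and $C$. Let $F$ be one of them. For $c\in F$, let $o_c$ be the $\sigma$-offset that $c$ would have if $\xi_c$ were 0. By Lemma~\ref{lem:sep}, applied with zero shifts, the numbers $o_c$ are more than $1/3$ apart.

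The point $c$ blocks $\{a,b\}$ exactly when $|o_c+\xi_c-o|\le\tau$. This is possible only if $o_c$ lies in $[o-\tau-\frac14,\,o+\tau]$, an interval of length less than $1/3$. So it is possible for at most one $c\in F$, and for that $c$ it has probability at most $2\tau/\frac14=8\tau$. There are fewer than $B$ children $F$, and $8\tau B=1/2$.
\end{proof}

Consider an assignment of distinct indices $c(a,b)$, all outside $A\cup C$, to the pairs $(a,b)\in A'\times C'$. Under our conditioning, the event that $c(a,b)$ blocks $\{a,b\}$ depends only on the shift of $c(a,b)$. These $s^2$ events are therefore independent. Summing over all assignments, the conditional probability that $A'$ and $C'$ belong to a pattern is at most
\[
\prod_{(a,b)\in A'\times C'}\ \sum_c\Pr[\,c\text{ blocks }\{a,b\}\,]\ \le\ 2^{-s^2},
\]
by Claim~\ref{cl:sum}. The same bound then holds without conditioning. There are at most $N^{2s}$ choices of $A'$ and $C'$, and they determine $A$ and $C$. Since $N^2=2^{s-1}$, a pattern exists with probability at most $2^{(s-1)s-s^2}=2^{-s}$.
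\end{proof}

\begin{lemma}\label{lem:alpha}
If $Z$ contains no pattern, then $\alpha_\tau(Z)\le mBs^3$.
\end{lemma}
\begin{proof}
Let $I\subseteq Z$ be a set in which every pair is blocked.

\begin{claim}\label{cl:heavy}
Every group has at most one child that contains $s^3$ or more points of $I$.
\end{claim}
\begin{proof}
Assume, to the contrary, that $A$ and $C$ are two such children. Choose $A'\subseteq A\cap I$ of size $s$ and $C''\subseteq C\cap I$ of size $s^3$, and fix a blocking point for each pair in $A'\times C''$. For $b\in C''$, let $S_b$ be the set of blocking points fixed for the pairs $\{a,b\}$ with $a\in A'$.

By Lemma~\ref{lem:once}, each $S_b$ consists of $s$ distinct points. By the same lemma, each point of $Z$ lies in at most $s$ of the sets $S_b$, one for each $a\in A'$. Thus, each $S_b$ meets at most $s(s-1)$ of the others. Choosing greedily, we find at least $s^3/(s(s-1)+1)\ge s$ points $b$ whose sets $S_b$ are pairwise disjoint. Any $s$ of them form a pattern with $A'$, which is a contradiction.
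\end{proof}

We prove by induction on $j$ that a $j$-group contains at most $jBs^3$ points of $I$.

\noindent\textbf{Base case:} A 1-group has only $B$ points.

\noindent\textbf{The inductive step:} Let $j\ge2$. The child with the most points of $I$ contains at most $(j-1)Bs^3$ of them. By Claim~\ref{cl:heavy}, each of the other $B-1$ children contains fewer than $s^3$. The total is at most $jBs^3$.

The lemma is the case $j=m$.
\end{proof}

\begin{lemma}\label{lem:hard}
For every $m\ge5$, there is a finite set $P$ of points in the plane such that every $(1+\varepsilon_m)$-spanner of $P$ has chromatic number greater than $2^{4m^2}$, where
\[
\varepsilon_m=\frac{1}{2000\cdot2^{4m^2+12m+8}}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prob}, we may choose the shifts so that $Z$ contains no pattern. Let $P$ be the output of Arcs($Z,\tau,M$) with
\[
M=R/\tau=16B\cdot(16B)^m=2^{2m^2+6m+4}.
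\]
Then $1/(2000M^2)=\varepsilon_m$. By Corollary~\ref{cor:blowup} and Lemma~\ref{lem:alpha}, every $(1+\varepsilon_m)$-spanner of $P$ has chromatic number at least
\[
\frac{MN}{mBs^3}=2^{4m^2}\cdot\frac{2^{4m+4}}{m(4m^2+1)^3}.
\]
For $m=5$, the last fraction is $2^{24}/(5\cdot101^3)>1$. When $m\ge5$ increases by one, its numerator is multiplied by 16, and its denominator by at most $(6/5)^7<16$. So the fraction exceeds 1 for all $m\ge5$.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $k>4$,
\[
1+\frac{1}{k\cdot2^{10\sqrt{\log k}+35}}\ \le\ t(k)\ \le\ t'(k)\ \le\ 1+2\sin\frac\pi k.
\]
In particular, $t(k)=1+k^{-1+o(1)}$ and $t'(k)=1+k^{-1+o(1)}$.
\end{theorem}
\begin{proof}
The last inequality is the result of~\cite{BCCMSZ} stated in~\eqref{eq:old}. The middle one holds because an on-line coloring is also an off-line coloring. For the first, put $\lambda=\sqrt{\log k}$.
\begin{itemize}
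\item \textbf{Case 1:} $\lambda\ge10$.\\
Let $m=\lceil\lambda/2\rceil\ge5$. Then $2^{4m^2}\ge k$, so the set of Lemma~\ref{lem:hard} has no $k$-colorable $(1+\varepsilon_m)$-spanner. Hence $t(k)\ge1+\varepsilon_m$. Since $2m<\lambda+2$ and $2000<2^{11}$,
\[
\log(1/\varepsilon_m)<11+(\lambda+2)^2+6(\lambda+2)+8=\log k+10\lambda+35.
\]
\item \textbf{Case 2:} $\lambda<10$.\\
By~\eqref{eq:old}, $t(k)-1\ge\frac{\pi^2}{2(k+1)^2}\ge\frac1{k^2}$. This suffices, because $k=2^{\lambda^2}\le2^{10\lambda}$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:colors}
For $0<\varepsilon<0.4$, let $\chi(\varepsilon)$ be the least number of colors with which every finite set of points in the plane has a $(1+\varepsilon)$-spanner. Then,
\[
\varepsilon^{-1}\cdot2^{-10\sqrt{\log(1/\varepsilon)}-35}\ \le\ \chi(\varepsilon)\ =\ O(\varepsilon^{-1}),
\]
and the upper bound is attained by a spanner of maximum degree $O(\varepsilon^{-1})$.
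\end{corollary}
\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. Let $k=\chi(\varepsilon)$, so that $t(k)\le1+\varepsilon$. Since $t(4)=\sqrt2$, we have $k>4$. If $k\ge1/\varepsilon$, the lower bound is immediate. Otherwise, Theorem~\ref{thm:main} gives $1/\varepsilon\le k\cdot2^{10\sqrt{\log k}+35}\le k\cdot2^{10\sqrt{\log(1/\varepsilon)}+35}$.
\end{proof}

\section{Deterministic construction with a forced complete graph}\label{sec:det}

The lower bound on $t(k)$ in~\eqref{eq:old} comes from a regular polygon. On $n$ vertices, all its pairs are $\varepsilon$-forced for some $\varepsilon=\Theta(n^{-2})$. In this section we show that Algorithm~\ref{alg:arcs} gives a polynomial improvement even for this stronger requirement, and without randomness.

\begin{theorem}\label{thm:clique}
For every integer $\ell\ge2$, there is an explicit set of $n=4\ell^3$ points in the plane whose only $\left(1+\frac{1}{32000\,\ell^4}\right)$-spanner is the complete graph. Thus, stretch $1+\Omega(n^{-4/3})$ can require all $\binom n2$ edges.
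\end{theorem}
\begin{proof}
Let $Z$ consist of the points $u_i=(i^2/\ell,\ i)$ for $0\le i<\ell$. Since $\sigma(u_i,u_j)=(i+j)/\ell$ lies in $[0,2]$ and the diameter is at most $2\ell$, the set $Z$ is a $2\ell$-skeleton. For $i<h<j$, the horizontal distance from $u_h$ to the line $u_iu_j$ is $(h-i)(j-h)/\ell\ge1/\ell$. Hence no pair is blocked for $\tau=1/(2\ell)$.

Run Arcs($Z,\tau,M$) with $M=4\ell^2$. The output has $4\ell^3$ points. By Lemmas~\ref{lem:same} and~\ref{lem:diff}, all its pairs are $\varepsilon$-forced for $\varepsilon=1/(2000M^2)=1/(32000\,\ell^4)$. The theorem follows from Observation~\ref{obs:forced}.
\end{proof}

\end{document}
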